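\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Mod}{Mod}

\title{Tropical morphisms to trees via the lantern relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every genus-$g$ metric graph has a tropical
modification that admits a tropical morphism of degree at most
$\lceil g/2\rceil+1$ to a metric tree. The earlier proofs rely either on
algebraic curves or on a long classification of local deformations. We obtain
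the morphisms from systems of circles on one branched cover of the sphere. A
single identity, which is an averaged form of the lantern relation between
Dehn twists, then carries them across every wall that we meet.
\end{abstract}

\maketitle

\subsection*{Introduction}
The \emph{tree gonality} of a metric graph $\Gamma$ is the least degree of a
tropical morphism from a tropical modification of $\Gamma$ to a metric tree.
It is modelled on the gonality of an algebraic curve, and it obeys the same
bound.

\begin{thm}\label{thm-main}
Every metric graph of genus $g$ has tree gonality at most
$\lceil g/2\rceil+1$.
\end{thm}

The first proof follows Baker's treatment of divisorial gonality
\cite{bak08}. One lifts the graph to a curve over a valued field, applies the
existence theorem for special divisors \cite{kem71,kl72}, and specializes the
resulting map \cite{abbr15}; see \cite[Section~1]{cd18}. Cools and Draisma
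\cite{cd18} constructed morphisms directly for an open set of lengths on each
trivalent graph. Draisma and Vargas \cite{dv19} reached all lengths by
deforming these morphisms. Their proof rests on a balancing condition, which
they verify in seventeen cases after working out the local structure of
morphisms that move in families of maximal dimension. With eight more cases,
Vargas \cite{var26} also deforms from one trivalent graph to another, and
shows that the weighted number of morphisms is a Catalan number.

Balancing conditions for tropical covers have also been derived from moduli
spaces of algebraic maps, by Buchholz and Markwig \cite{bm15} and by Gathmann,
Markwig and Ochse \cite{gmo17}. Robayo Bargans \cite{rob25} recovers the
Catalan count in this way, using tropical intersection theory and
algebro-geometric input.

The proof given here needs neither algebraic geometry nor a classification of
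local pictures. Apart from the elementary topology of surfaces and their
coverings, it uses only three textbook facts about Dehn twists, which are
stated in Subsection~\ref{sub-twists}.

\subsection*{Proof idea}
Let $g$ be even. We fix a cover of the sphere of degree $g/2+1$ with $3g$
simple branch points. A pants decomposition of the sphere minus these points
has $3g-3$ curves. Its dual graph is a tree, and the dual graph of its
preimage maps to that tree. Giving lengths to the curves produces a simplicial
cone of metric graphs with the desired morphism. At a wall of this cone one
curve has length zero. We erase that curve, which leaves a sphere with four
holes, and we must draw a new curve there whose cone lies beyond the wall. We
do not construct this curve. Instead we show that, for a suitable finite list
of candidates, the \emph{average} new direction lies in the wall. Since the
old curve is on the list, some other candidate points the opposite way.

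The plan of starting from one cone and crossing walls by a balancing condition
is that of \cite{dv19,var26}, as is the reduction to even genus by attaching a
loop. Our initial cone is an instance of the tripod construction of
\cite{cd18}. The morphisms that we use are tropical admissible covers
\cite{cmr16}. Their edge lengths are given by Thurston's pullback of weighted
curves \cite{dh93}, a link made by Ramadas \cite{ram24}, and the lifting of
powers of Dehn twists is a standard tool in that subject \cite{kps16}.
Lemma~\ref{lm-balancing} is a topological counterpart of the local balancing
condition of \cite{gmo17}. What is new, as far as we know, is its derivation
from the lantern relation, and the resulting proof of Theorem~\ref{thm-main}.

\subsection*{Organization of article}
Section~\ref{sec-background} fixes the definitions.
Section~\ref{sec-curves} turns curves on the sphere into cones of tropical
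morphisms, and Section~\ref{sec-example} exhibits one cone of full dimension.
Section~\ref{sec-deformation} states the balancing condition and deduces
Theorem~\ref{thm-main} from it. Section~\ref{sec-balancing} proves the
balancing condition.

\section{Background}\label{sec-background}

\subsection{Graphs}
Graphs are finite and connected, and may have loops and parallel edges. The
\emph{genus} of $G$ is $g(G)=|E(G)|-|V(G)|+1$. If $g(G)\ge1$, then repeatedly
deleting monovalent vertices with their edges leaves the \emph{core} of $G$.
It is the only connected subgraph of genus $g(G)$ without monovalent vertices.
If $g(G)\ge2$, then suppressing the divalent vertices of the core gives the
\emph{combinatorial type} $H(G)$. Each edge $e$ of the core lies in exactly
one edge $h(e)$ of $H(G)$. A combinatorial type of genus $g$ has at most
$3g-3$ edges, with equality exactly when it is trivalent.

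A \emph{Whitehead move} on a trivalent graph contracts an edge that is not a
loop, and then splits the new $4$-valent vertex according to one of the three
pairings of its half-edges. The next fact is well known \cite{ht80,cap12}.

\begin{lm}[connectivity]\label{lm-connected}
Any two trivalent graphs of genus $g$ are related by a sequence of Whitehead
moves.
\end{lm}

\begin{proof}
In each graph, cut the $g$ edges outside a spanning tree at their midpoints,
and label the two ends created by the $i$-th cut with $2i-1$ and $2i$. It now
suffices to relate any two trivalent trees with leaves $1,\dots,n$ by moves at
inner edges. For $n=3$ there is only one such tree. For $n>3$, if the path
between leaves $1$ and $2$ contains an inner edge, then a move at that edge
shortens the path. So we can give these leaves a common neighbour in both
trees, treat the pair as one leaf, and use induction.
\end{proof}

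\subsection{Metric graphs}
A \emph{metric graph} $(G,y)$ is the metric space obtained by giving each edge
$e$ of $G$ a length $y_e>0$. We also allow $y$ to vanish on a set of edges
that contains no cycle; these edges are then contracted. A \emph{tropical
modification} of a metric graph is obtained by attaching and retracting metric
trees. In positive genus, this means that the two cores are isometric.
(Allowing only attachments gives the same tree gonality, by
\cite[Section~1]{cd18}.)

\subsection{Tropical morphisms}
We use the definition of \cite{cd18,dv19}.

\begin{de}[tropical morphism]\label{de-morphism}
Let $T$ be a tree with at least one edge. Let $\varphi\colon G\to T$ send
vertices to vertices and edges to edges, preserving incidence, and let
$m\colon V(G)\cup E(G)\to\ZZ_{>0}$. We require two conditions at each vertex
$A$ of $G$.
\begin{enumerate}
\item[(a)] \emph{Harmonicity:} for each edge $t$ at $\varphi(A)$, the values
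$m(e)$ of the edges $e$ at $A$ above $t$ add up to $m(A)$.
\item[(b)] \emph{Riemann--Hurwitz condition:}
$\val A-2\ge m(A)\,(\val\varphi(A)-2)$.
\end{enumerate}
Given lengths $z_t>0$ on $T$, give each edge $e$ of $G$ the length
$z_{\varphi(e)}/m(e)$. The resulting map of metric graphs, which has slope
$m(e)$ on $e$, is a \emph{tropical morphism}. By (a), the sum of $m$ over a
fibre of $\varphi$ is the same for all fibres. This sum is the \emph{degree}.
\end{de}

\section{Tropical morphisms from curves}\label{sec-curves}

From now on we fix $k\ge1$, and put $g=2k$ and $d=k+1$.

\subsection{The cover}
\begin{cons}\label{cons-cover}
Choose $3k$ disjoint arcs in the oriented sphere $S^2$, divided into $k$
groups of three. Take $d$ copies of $S^2$, numbered $0,\dots,k$. For each arc
in the $i$-th group, slit copies $0$ and $i$ along the arc and reglue them
crosswise. This gives a connected branched cover $p\colon\Sigma\to S^2$ of
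degree $d$, simply branched over the $3g$ endpoints of the arcs. Since
$\chi(\Sigma)=2d-3g=2-2g$, the surface $\Sigma$ has genus $g$. Let $Y$ be
$S^2$ minus small open discs around the $3g$ endpoints.
\end{cons}

A \emph{curve} is always a simple closed curve. Let $C$ be a finite non-empty
set of disjoint curves in the interior of $Y$. It cuts $S^2$ into compact
\emph{regions}, and its preimage cuts $\Sigma$ into compact \emph{pieces}. Let
$T_C$ be the tree whose vertices are the regions and whose edges are the
curves in $C$. Let $G_C$ be the graph whose vertices are the pieces and whose
edges are the components of the preimages of these curves. Thus the edges at a
vertex are its boundary circles. The cover induces a map
$\varphi_C\colon G_C\to T_C$; in particular $G_C$ has no loops. For a piece or
a circle $x$, let $m(x)$ be the degree of $p$ on $x$.

Adding up the Euler characteristics of the pieces shows that $g-g(G_C)$ is the
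sum of their genera. We call $C$ \emph{planar} if every piece has genus $0$,
or equivalently if $g(G_C)=g$.

\begin{lm}\label{lm-morphism}
If $C$ is planar, then $\varphi_C$ satisfies the conditions of
Definition~\ref{de-morphism} and has degree $d$.
\end{lm}

\begin{proof}
The degree of a piece $A$ over its region $v$ can be computed above any
boundary circle of $v$, which is (a). The degrees of the pieces above $v$ add
up to $d$. Branching only lowers the Euler characteristic, so
\[2-\val A=\chi(A)\le m(A)\chi(v)=m(A)(2-\val v),\]
which is (b).
\end{proof}

\subsection{Edge lengths}
Let $C$ be planar, and put $H_C=H(G_C)$. For an edge $e$ of $G_C$, let
$[e]\in\RR^{E(H_C)}$ be the standard basis vector of $h(e)$ if $e$ is in the
core, and $0$ otherwise. For $t\in C$ define
\[a_t=\sum_{e\text{ above }t}\frac{[e]}{m(e)}.\]
If $T_C$ has lengths $z_t$, then the edges of $H_C$ have lengths
$\sum_t z_ta_t$. Some of the $z_t$ may be allowed to vanish:

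\begin{lm}[limits]\label{lm-limit}
Let $C$ be planar, $z\in\RR_{\ge0}^C$ and $y=\sum_t z_ta_t$. Suppose that the
edges of $H_C$ on which $y$ vanishes contain no cycle. Then
$C'=\{t\in C: z_t>0\}$ is planar, and $H_{C'}$ is obtained from $H_C$ by
contracting those edges. With the lengths $z_t$, the map $\varphi_{C'}$ is a
tropical morphism of degree $d$ from a tropical modification of $(H_C,y)$.
\end{lm}

\begin{proof}
The graph $G_{C'}$ is obtained from $G_C$ by contracting the edges above
$C\setminus C'$. These contain no cycle, because such a cycle would be a cycle
of $H_C$ on which $y$ vanishes. Hence the contraction preserves the genus and
takes the core onto the core. What remains of an edge $h$ of $H_C$ has length
$y_h$. Now apply Lemma~\ref{lm-morphism}.
\end{proof}

\subsection{Full-dimensional cones}
We call $C$ a \emph{pants decomposition} if it cuts $Y$ into spheres with
three holes. Since $Y$ has $3g$ holes, $C$ then consists of $3g-3$ curves.

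\begin{de}
A pants decomposition $C$ is \emph{full-dimensional} if it is planar and the
vectors $a_t$, $t\in C$, are linearly independent. In that case $H_C$ is
trivalent, and the $a_t$ generate a closed simplicial cone $\sigma_C$ of full
dimension in $\RR^{E(H_C)}$.

Let $H$ be a trivalent graph of genus $g$. A \emph{cone of $H$} is the image
in $\RR_{\ge0}^{E(H)}$ of such a $\sigma_C$ under any isomorphism
$H_C\cong H$. We write $Z_H$ for the union of the cones of $H$.
\end{de}

Each entry of $a_t$ is a sum of at most $d$ numbers from
$\{1,\frac12,\dots,\frac1d\}$. So $H$ has finitely many cones, and $Z_H$ is
closed. Our goal is to show that $Z_H=\RR_{\ge0}^{E(H)}$ for every $H$.

\section{An example}\label{sec-example}

\begin{ex}[tripods on a tree]\label{ex-start}
Surround each arc of Construction~\ref{cons-cover} closely by a curve in $Y$,
and extend these $3k$ curves to a pants decomposition $C$. We claim that $C$
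is full-dimensional.

The tree $T_C$ is trivalent, with one leaf for each arc. No curve of $C$ meets
an arc, so $m(e)=1$ for every edge $e$. The graph $G_C$ consists of copies
$0,\dots,k$ of $T_C$, where copy $i\ge1$ is glued to copy $0$ at the three
leaves of the $i$-th group. It has genus $3k-k=g$, so $C$ is planar. Its core
consists of all of copy $0$ and, in each other copy, the tripod spanned by the
three glued leaves.

So $H_C$ has one edge $h_t$ for each $t\in C$. If $t$ is an inner edge of
$T_C$, then $h_t$ is its copy number $0$, and has length $z_t$. If $t$ ends in
a leaf, then $h_t$ runs along $t$ in copy $0$, and continues in another copy
back along $t$ and on to the centre of the tripod. Its length is $2z_t$ plus
the lengths of some inner edges. Hence the matrix with columns $a_t$ is
triangular, with diagonal entries $1$ and $2$, and the claim follows.
\end{ex}

\section{Deformation}\label{sec-deformation}

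\subsection{Replacing a curve}\label{sub-replace}
Let $C$ be a pants decomposition and $\alpha\in C$, and suppose that
$C_0=C\setminus\{\alpha\}$ is planar. The two pairs of pants adjacent to
$\alpha$ form a four-holed sphere $S\subset Y$. Let $w$ be the region of $C_0$
that contains $S$. It consists of $S$ and at most three of the discs removed
in Construction~\ref{cons-cover}.

A curve $\beta$ in the interior of $S$ is \emph{essential} if it has two
boundary circles of $S$ on each side. Then $C_\beta=C_0\cup\{\beta\}$ is a
pants decomposition. It is planar, because its pieces lie in those of $C_0$.
Every curve in a surface of genus $0$ separates. Therefore $G_{C_\beta}$ is
obtained from $G_{C_0}$ by replacing each vertex $A$ above $w$ with a tree
$Q_\beta(A)$, whose edges are the components of $p^{-1}(\beta)$ in $A$. Give
each such edge $e$ the length $1/m(e)$. For distinct edges $x,x'$ of $G_{C_0}$
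at $A$, the distance between their points of attachment to $Q_\beta(A)$ is
\begin{equation}\label{eq-delta}
\delta_\beta(x,x')=
\sum_{\substack{e\subset A\cap p^{-1}(\beta)\\ e\text{ separates }x\text{ from }x'}}
\frac1{m(e)}.
\end{equation}

Let $X(A)$ be the set of edges at $A$ that lie in the core of $G_{C_0}$; note
that $|X(A)|\ne1$. The core of $G_{C_\beta}$ consists of the core edges of
$G_{C_0}$ and, in each $Q_\beta(A)$, the subtree spanned by the points of
attachment of $X(A)$. Indeed, this subgraph is connected of genus $g$ and has
no monovalent vertex. In particular, the replacement changes the combinatorial
type only at vertices with $|X(A)|\ge4$.

The following identity is proved in Section~\ref{sec-balancing}.

\begin{lm}[balancing condition]\label{lm-balancing}
There are $n\ge1$ and essential curves
$\beta_1=\alpha,\beta_2,\dots,\beta_{3n}$ in $S$, not necessarily distinct,
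such that for every vertex $A$ above $w$ and all distinct edges $x,x'$ at $A$,
\begin{equation}\label{eq-star}\tag{$\star$}
\sum_{j=1}^{3n}\delta_{\beta_j}(x,x')
=n\left(\frac1{m(x)}+\frac1{m(x')}\right).
\end{equation}
\end{lm}

\subsection{Crossing walls}
We use Equation~\eqref{eq-star} twice: first to move inside one orthant, and
then to pass to a neighbouring orthant.

\begin{prop}[deformation I]\label{prop-I}
If $Z_H$ is non-empty, then $Z_H=\RR_{\ge0}^{E(H)}$.
\end{prop}

\begin{proof}
Let $\sigma_C$ be a cone of $H$, and let $F$ be a facet of $\sigma_C$ that
meets the open orthant. We show that $F$ is also a facet of a cone of $H$ on
its other side.

The facet is generated by the $a_t$ with $t\in C_0=C\setminus\{\alpha\}$, for
some $\alpha\in C$. The sum of these vectors has no zero entry. By
Lemma~\ref{lm-limit}, $C_0$ is planar and $H_{C_0}=H$. Thus $|X(A)|\le3$ for
all $A$. So for every essential $\beta$ we have $H_{C_\beta}=H$, and the
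vectors $a_t$ with $t\in C_0$ are the same for $C_\beta$ as for $C$.

We compute the contribution of each $Q_\beta(A)$ to the remaining vector
$a_\beta$. If $X(A)$ is empty, it is $0$. If $X(A)=\{x,x'\}$, then the core
meets $Q_\beta(A)$ in a path inside $h(x)=h(x')$, which contributes
$\delta_\beta(x,x')[x]$. If $X(A)=\{x,x',x''\}$, then the core meets
$Q_\beta(A)$ in a tripod, whose legs may have length zero. The leg towards $x$
contributes
\[\tfrac12\bigl(\delta_\beta(x,x')+\delta_\beta(x,x'')
-\delta_\beta(x',x'')\bigr)[x],\]
and likewise for the other two legs. In each case \eqref{eq-star} shows that
the contributions for $\beta_1,\dots,\beta_{3n}$ add up to
$n\sum_{x\in X(A)}[x]/m(x)$. An edge above a boundary curve of $w$ has exactly
one end above $w$, so summing over $A$ gives
\[\sum_{j=1}^{3n}a_{\beta_j}=n\sum_{t\in C_0,\ t\subset\partial w}a_t.\]
The right-hand side lies in the hyperplane spanned by $F$, and the term
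$a_{\beta_1}=a_\alpha$ lies strictly on one side of it. Hence some
$a_{\beta_j}$ lies strictly on the other side. Then $C_{\beta_j}$ is
full-dimensional, and $\sigma_C\cup\sigma_{C_{\beta_j}}$ is a neighbourhood of
the relative interior of $F$.

Now let $U$ be the open orthant minus all faces of codimension at least $2$ of
the finitely many cones of $H$. It is connected, and dense in the closed
orthant. The set $Z_H\cap U$ is non-empty and closed in $U$, and we have just
shown that it is open. So $Z_H$ contains $U$, and hence its closure.
\end{proof}

\begin{prop}[deformation II]\label{prop-II}
Let $H'$ be obtained from $H$ by a Whitehead move at the edge $h$. If
$Z_H=\RR_{\ge0}^{E(H)}$, then $Z_{H'}$ is non-empty.
\end{prop}

\begin{proof}
The facet $\{y_h=0\}$ of the orthant is covered by finitely many faces of
cones of $H$, so it contains a facet of one such cone $\sigma_C$. Thus, for
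some $\alpha\in C$, the $a_t$ with $t\in C_0=C\setminus\{\alpha\}$ form a
basis of the hyperplane $\{y_h=0\}$. Their sum vanishes only on $h$, which is
not a loop. By Lemma~\ref{lm-limit}, $C_0$ is planar and $H_{C_0}=H/h$. Let
$A$ be the $4$-valent vertex of $H_{C_0}$, with $X(A)=\{x_1,x_2,x_3,x_4\}$. It
lies above $w$, because $H_C$ is trivalent.

Let $\pi=ab|cf$ be one of the three pairings of $\{1,2,3,4\}$. For essential
$\beta$, put
\[s_\pi(\beta)=\delta_\beta(x_a,x_b)+\delta_\beta(x_c,x_f),\]
and let $u_\pi(\beta)$ be the total length of the edges of $Q_\beta(A)$ that
separate $x_a,x_b$ from $x_c,x_f$. An edge that separates one $x_i$ from the
other three is counted once in $s_\pi+2u_\pi$, and an edge that separates two
from two is counted twice. Hence $s_\pi(\beta)+2u_\pi(\beta)$ does not depend
on $\pi$. By \eqref{eq-star}, neither does
$\sum_j s_\pi(\beta_j)=n\sum_i1/m(x_i)$. Therefore $\sum_j u_\pi(\beta_j)$ is
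the same for all three pairings. It is positive, since $\beta_1=\alpha$ splits
$A$ according to the pairing of $H$.

So there is a curve $\beta$ with $u_\pi(\beta)>0$ for the pairing $\pi$ of
$H'$. Then $H_{C_\beta}=H'$, and the entry of $a_\beta$ at the new edge $h'$
is $u_\pi(\beta)$. The $a_t$ with $t\in C_0$ vanish at $h'$, and their other
entries are unchanged, so they form a basis of $\{y_{h'}=0\}$. Hence $C_\beta$
is full-dimensional.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Example~\ref{ex-start}, $Z_H$ is non-empty for one trivalent graph $H$ of
genus $2k$. Propositions~\ref{prop-I} and~\ref{prop-II}, with
Lemma~\ref{lm-connected}, then give $Z_H=\RR_{\ge0}^{E(H)}$ for all of them.

Let $\Gamma$ be a metric graph. If it has genus $0$, use the identity map.
Suppose that it has genus $2k\ge2$. Splitting the vertices of valency greater
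than $3$ by edges of length zero, we write its core as $(H,y)$, where $H$ is
trivalent and the edges on which $y$ vanishes contain no cycle. The point $y$
lies in a cone of $H$, so Lemma~\ref{lm-limit} provides a tropical morphism of
degree $k+1$ from a tropical modification of $\Gamma$ to a tree.

Suppose finally that $\Gamma$ has genus $2k-1$. Attach a loop at a point $A$
of its core. The even case gives a morphism $\varphi\colon G\to T$ of degree
$k+1$ for the enlarged graph, and $A$ is a vertex of $G$. Delete the component
of $G\setminus\{A\}$ that consists of the rest of the loop and the trees
hanging from it. For each of the two deleted edges $e$ at $A$, attach at $A$
exactly $m(e)$ copies of the branch of $T$ that starts at $\varphi(A)$ with
the edge $\varphi(e)$. Map each copy identically to that branch, with $m=1$
away from $A$.

Harmonicity at $A$ is preserved and $\val A$ has not decreased, so both
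conditions of Definition~\ref{de-morphism} hold at $A$. They hold trivially at
the new vertices, and nothing has changed at the others. The new source is a
tropical modification of $\Gamma$. No vertex was added above $\varphi(A)$, so
the degree is at most $k+1$.
\end{proof}

\section{The balancing condition}\label{sec-balancing}

\subsection{Dehn twists}\label{sub-twists}
For a compact oriented surface $R$, let $\Mod(R)$ be the group of
orientation-preserving homeomorphisms that fix $\partial R$ pointwise, up to
isotopy relative to $\partial R$. Write $D_\gamma$ for the left Dehn twist
about a curve $\gamma$. We use the following facts
\cite[Fact~3.7, Proposition~2.4, Proposition~5.1]{fm12}.
\begin{enumerate}
\item[(D1)] $fD_\gamma f^{-1}=D_{f(\gamma)}$ for every orientation-preserving
homeomorphism $f$.
\item[(D2)] If $R$ is an annulus, then $\Mod(R)\cong\ZZ$. Under this
isomorphism $D_\gamma$ is $1$ if $\gamma$ separates the two boundary circles.
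Otherwise $\gamma$ bounds a disc, and $D_\gamma$ is $0$.
\item[(D3)] \emph{The lantern relation} of Dehn and Johnson \cite{joh79}. Let
$S$ be a four-holed sphere, and let $b_1,\dots,b_4$ be curves parallel to its
four boundary circles. For every essential curve $\alpha$ there are essential
curves $\alpha',\alpha''$ with
\[D_\alpha D_{\alpha'}D_{\alpha''}=D_{b_1}D_{b_2}D_{b_3}D_{b_4}
\quad\text{in }\Mod(S).\]
\end{enumerate}
The relation (D3) is usually drawn for one particular $\alpha$. It holds for
all by (D1), since any two essential curves are related by an
orientation-preserving homeomorphism of $S$.

\subsection{Averaging the lantern relation}

\begin{proof}[Proof of Lemma~\ref{lm-balancing}]
The map $p$ restricts to an unbranched cover $\tilde S=p^{-1}(S)\to S$. We
give $\tilde S$ the induced orientation.

\smallskip\noindent\emph{Step 1: lifting.}
Choose a base point on each boundary circle of $S$, and number the $d$ points
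above each base point. Path lifting assigns a permutation of $\{1,\dots,d\}$
to each homotopy class of paths between base points, compatibly with
concatenation. Finitely many classes generate all the others, so there are
only finitely many compatible assignments. The group $\Mod(S)$ permutes them.
The kernel $L$ of this action is a normal subgroup of finite index, say $n$.

A homeomorphism $f$ that represents an element of $L$ preserves the assignment
given by $p$. So it lifts to a homeomorphism $\tilde f$ of $\tilde S$ that
fixes the points above the base points, and hence fixes $\partial\tilde S$
pointwise. Every component of $\tilde S$ has boundary, so this lift is unique
and preserves each component. Since isotopies lift as well,
$f\mapsto\tilde f$ is a homomorphism $L\to\Mod(\tilde S)$.

Put $N=n\cdot d!$. For every curve $\gamma$ in the interior of $S$ we have
$D_\gamma^N\in L$. An annulus around a component $e$ of $p^{-1}(\gamma)$ wraps
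$m(e)$ times around an annulus around $\gamma$. So the lift of $D_\gamma^N$ is
$\prod_e D_e^{N/m(e)}$.

\smallskip\noindent\emph{Step 2: measuring the twist between $x$ and $x'$.}
Fix $A$, $x$ and $x'$ as in the lemma. Define $\delta_\gamma=\delta_\gamma(x,x')$
by Equation~\eqref{eq-delta} for every curve $\gamma$ in the interior of $S$,
essential or not. The surface $A\cap\tilde S$ is $A$ minus some open discs. So
it is a component of $\tilde S$, it has genus $0$, and $x,x'$ are two of its
boundary circles. Gluing discs onto all its other boundary circles gives an
annulus. Restrict $\tilde f$ to $A\cap\tilde S$ and extend it by the identity
over these discs. By (D2) and Step~1, this defines a homomorphism
\[\tau\colon L\to\ZZ\qquad\text{with}\qquad\tau(D_\gamma^N)=N\delta_\gamma.\]
The circles above $b_1,\dots,b_4$ are parallel to the boundary circles of
$\tilde S$, one to each. Only the two that are parallel to $x$ and $x'$
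separate $x$ from $x'$. Hence
\begin{equation}\label{eq-boundary}
\delta_{b_1}+\delta_{b_2}+\delta_{b_3}+\delta_{b_4}
=\frac1{m(x)}+\frac1{m(x')}.
\end{equation}

\smallskip\noindent\emph{Step 3: averaging.}
Choose homeomorphisms $r_1=\mathrm{id},r_2,\dots,r_n$ that represent the
cosets of $L$ and fix the curves $b_1,\dots,b_4$. Each $f\in\Mod(S)$ defines a
permutation $i\mapsto i\cdot f$ of $\{1,\dots,n\}$ by $Lr_if=Lr_{i\cdot f}$.
Consider the transfer
\[V\colon\Mod(S)\to\ZZ,\qquad
V(f)=\sum_{i=1}^n\tau\bigl(r_i\,f\,r_{i\cdot f}^{-1}\bigr).\]
It is a homomorphism, because
$r_i ff' r_{i\cdot ff'}^{-1}
=\bigl(r_i f r_{i\cdot f}^{-1}\bigr)
\bigl(r_{i\cdot f}f' r_{(i\cdot f)\cdot f'}^{-1}\bigr)$.
For $f\in L$ we have $i\cdot f=i$, as $L$ is normal. So (D1) and Step~2 give
\[V(D_\gamma)=\frac1N V(D_\gamma^N)
=\frac1N\sum_{i=1}^n\tau\bigl(D_{r_i(\gamma)}^N\bigr)
=\sum_{i=1}^n\delta_{r_i(\gamma)}.\]
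Applying $V$ to the lantern relation and using Equation~\eqref{eq-boundary},
we obtain
\[\sum_{i=1}^n\bigl(\delta_{r_i(\alpha)}+\delta_{r_i(\alpha')}
+\delta_{r_i(\alpha'')}\bigr)
=n\left(\frac1{m(x)}+\frac1{m(x')}\right).\]
The $3n$ curves $r_i(\alpha),r_i(\alpha'),r_i(\alpha'')$ are essential, the
first of them is $\alpha$, and they do not depend on $A$, $x$ or $x'$. This
proves \eqref{eq-star}.
\end{proof}

\subsection*{Conclusion}
The proof of Theorem~\ref{thm-main} is now complete. The particular cover $p$
was needed only for Example~\ref{ex-start} and for the count of $3g-3$ curves.
The balancing condition holds whatever the ramification above the four holes
may be, which is why no list of local pictures is required. We have not kept
track of multiplicities; for the Catalan count see \cite{var26,rob25}.

\end{document}
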